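\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\medskip\refstepcounter{punct}{\bf\thepunct. #1}}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\ov{\overline}\def\wh{\widehat}\def\wt{\widetilde}
\def\la{\langle}\def\ra{\rangle}
\def\frD{\mathfrak D}
\def\cD{\EuScript D}\def\cK{\EuScript K}\def\cR{\EuScript R}
\def\bfa{\mathbf a}\def\bfb{\mathbf b}\def\bfx{\mathbf x}\def\bfy{\mathbf y}
\def\lambdA{{\boldsymbol\lambda}}\def\xI{{\boldsymbol\xi}}
\def\GC{\Gamma^{\C}}
\def\dm{\,d^\times}
\def\even{\mathrm{even}}
\def\Pii{\Pi_{\mathrm{cont}}}
\def\kappa{\varkappa}\def\epsilon{\varepsilon}\def\phi{\varphi}
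\def\le{\leqslant}\def\ge{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\Large The Jacobi transform on the complex plane

\smallskip

and the Dirichlet integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small Molchanov and Neretin diagonalized the hypergeometric operator on $\C$,
together with its complex conjugate, by a two-dimensional Jacobi transform. We give
a short proof that this transform is unitary in the whole range of parameters,
including the case of a discrete eigenvalue. The proof rests on the complex beta
integral and the conformal invariance of the Dirichlet integral. We also recover the
domains of self-adjointness and correct the criterion for the existence of commuting
self-adjoint extensions.}

\section{Introduction}

\punct{Spectral problem.}
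Let $\dot\C=\C\setminus\{0,1\}$, let $d^2z$ be the Lebesgue measure, and let
$\cD(\cdot)$ stand for smooth compactly supported functions. For real $a$, $b$ put
\begin{align*}
\mu&=\mu_{a,b}(z)=|z|^{2a+2b-2}|1-z|^{2a-2b},\\
\frD&=\frD_{a,b}=z(1-z)\partial_z^2+\bigl(a+b-(2a+1)z\bigr)\partial_z-a^2
=\mu^{-1}\partial_z\, z(1-z)\mu\,\partial_z-a^2 .
\end{align*}
Replacing $z$ by $\ov z$ gives the operator $\ov\frD$, which is the formal adjoint of
$\frD$ in $L^2(\C,\mu)$. The problem is to find a joint spectral decomposition of
$$
D_+=\tfrac12(\frD+\ov\frD),\qquad D_-=\tfrac1{2i}(\frD-\ov\frD).
$$
Molchanov and Neretin \cite{MN} solved it in the square
$$
\Pi:\qquad 0<a+b<2,\quad -1<a-b<1 .
$$
Following them, we write $\Pii=\Pi\cap[0,1]^2$. The classical identities
\begin{equation}
(1-z)^{a-b}\,\frD_{a,b}=\frD_{b,a}\,(1-z)^{a-b},\qquad
z^{a+b-1}\,\frD_{a,b}=\frD_{1-b,1-a}\,z^{a+b-1}
\label{eq:gauge}
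\end{equation}
and a change of variable show that the maps
\begin{equation}
f\mapsto|1-z|^{2a-2b}f,\qquad f\mapsto|z|^{2a+2b-2}f,\qquad f(z)\mapsto f(1-z)
\label{eq:maps}
\end{equation}
are unitary equivalences between our problem and the problems with parameters
$(b,a)$, $(1-b,1-a)$, $(a,1-b)$ respectively.

\punct{Notation.}
Bold letters denote elements $\bfx=x|x'$ of the group
$\Lambda_\C\simeq\Z\times\C$ of pairs with $x-x'\in\Z$. Put
$$
z^{\bfx}=z^x\,\ov z^{\,x'},\qquad [\bfx]=\tfrac12\Re(x+x'),\qquad
\GC(\bfx)=i^{x-x'}\frac{\Gamma(x)}{\Gamma(1-x')},
$$
so that $|z^\bfx|=|z|^{2[\bfx]}$. A number $a$ used as an element of $\Lambda_\C$
means $a|a$. The subgroup $\Lambda=\{[\bfx]=0\}$ consists of the pairs
$$
\lambdA=\lambda|-\ov\lambda,\qquad \lambda=\tfrac12(k+is),\quad k\in\Z,\ s\in\R .
$$
Integration over $\Lambda$ and its translates is with respect to
$\wt d\lambda=\sum_k ds$. Let $\Lambda'\subset\Lambda$ be the set $s\ne0$; its
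complement has measure zero.

\punct{Spectral decomposition.}
For $z\in\dot\C$ and $\lambdA\in\Lambda'$ consider the kernel
\begin{equation}
\cK_{\bfa,\bfb}(z,\lambda)=
\frac{\int_\C t^{\bfa-\lambdA-1}(1-t)^{\bfb+\lambdA-1}(1-zt)^{-\bfa-\lambdA}\,d^2t}
{\pi\,\GC(\bfa-\lambdA)\,\GC(\bfb+\lambdA)} .
\label{eq:K}
\end{equation}
The integral converges if $0<[\bfa],[\bfb]<1$ and is otherwise defined by analytic
continuation. For $\bfa=a$, $\bfb=b$ this is the kernel
$\GC(a+b)^{-1}\,{}_2F_1^\C[a+\lambdA,a-\lambdA;a+b;z]$ of \cite{MN}. For
$f\in\cD(\dot\C)$ put
$$
J_{a,b}f(\lambda)=\int_\C \cK_{a,b}(z,\lambda)f(z)\mu_{a,b}(z)\,d^2z,\qquad
\kappa_{a,b}(\lambda)=\frac{\bigl|\lambda\,\GC(a-\lambdA)\GC(b+\lambdA)\bigr|^2}{2\pi^2}.
$$
Our aim is a short proof of the main theorem of \cite{MN} (Theorems 1.3--1.5 there).

\begin{theorem}\label{th:main}
{\rm a)} If $(a,b)\in\Pii$, then $J_{a,b}$ extends to a unitary operator from
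$L^2(\C,\mu_{a,b})$ onto $L^2_\even(\Lambda,\kappa_{a,b})$.

{\rm b)} Let $(a,b)\in\Pi$ and $a<0$. Let $v$ be the constant function
$\GC(a+b)^{-1}$. Adjoin to $\Lambda$ the two points $\pm(a|a)$, each with mass
\begin{equation}
\tfrac1{2\pi}\,\GC(a+b)\,\GC(b-a)\,\GC(2a+1),
\label{eq:mass}
\end{equation}
and set $J_{a,b}f=\la f,v\ra$ at these points. Then $J_{a,b}$ extends to a unitary
operator onto the resulting $L^2$-space of even functions.

{\rm c)} In both cases, for $f\in\cD(\dot\C)$,
$$
J_{a,b}\frD f=-\lambda^2J_{a,b}f,\qquad J_{a,b}\ov\frD f=-\ov\lambda^{\,2}J_{a,b}f .
$$
\end{theorem}

The maps \eqref{eq:maps} reduce the rest of $\Pi$ to case b).

\smallskip

{\sc Remark.} Three constants differ from those printed in \cite{MN}. The density has
the factor $1/(2\pi^2)$ instead of $1/(4\pi^2)$. The mass \eqref{eq:mass} has
$\GC(2a+1)/(2\pi)$ instead of $\GC(2a)$; it has to equal $\frac12\|v\|^{-2}$. The
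eigenvalues have a minus sign, in agreement with $\frD v=-a^2v$.
\hfill$\boxtimes$

\punct{Self-adjointness.}
Let $\cR_{a,b}$ be the space of smooth functions $f$ on $\dot\C$ with the following
behavior, where the $f_j$ are smooth at the point in question.

$1^\circ$. Near $0$, $f=f_1+f_2|z|^{2-2a-2b}$, the power being replaced by $\ln|z|$
if $a+b=1$.

$2^\circ$. Near $1$, $f=f_3+f_4|1-z|^{2b-2a}$, the power being replaced by
$\ln|1-z|$ if $a=b$.

$3^\circ$. Near $\infty$,
$\partial_z^p\partial_{\ov z}^qf=O\bigl(|z|^{-2a-p-q}(\ln|z|)^{-n}\bigr)$ for all
$p$, $q$, $n$.

\smallskip

The next statement is Theorem 1.2 of \cite{MN}.

\begin{theorem}\label{th:domain}
For $(a,b)\in\Pi$ the operators $D_\pm$ are essentially self-adjoint on $\cR_{a,b}$,
and their closures commute in the Nelson sense. The spectrum of the normal operator
$D_++iD_-$ is multiplicity free. It consists of the numbers $-\lambda^2$,
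$\lambdA\in\Lambda$, and, if $(a,b)\notin\Pii$, of one eigenvalue
$-\min(a,b,1-a,1-b)^2$.
\end{theorem}

Theorem 1.1 of \cite{MN} asserts that commuting extensions exist only for
$(a,b)\in\Pi$. This fails for some integer values of $a\pm b$, for instance at
$(a,b)=(1,1)$. The exact condition is as follows.

\begin{theorem}\label{th:criterion}
The operators $D_\pm$ on $\cD(\dot\C)$ have commuting self-adjoint extensions in
$L^2(\C,\mu_{a,b})$ if and only if both $a+b-1$ and $a-b$ belong to $(-1,1)\cup\Z$.
\end{theorem}

\punct{Earlier work.}
In \cite{MN} the operators $J_{a,b}$ and $J_{a,b}^*$ are shown separately to be
isometries. That proof uses connection formulas for ${}_2F_1^\C$, a uniform
stationary phase expansion of the kernel, the symmetry of a pair of difference
operators, and a study of two singular kernels. None of these is needed here. We do
not reprove the results of \cite{MN} on difference operators.

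The closest later work is by Antonenko, Belousov, Derkachov and Valinevich
\cite{ABDV}; see also \cite{ADV}. They treat parameters of principal series type,
$[\bfa]=[\bfb]=\frac12$, a family that meets $\Pi$ only at its center. They obtain
orthogonality by a diagram technique and completeness from a Mellin--Barnes
representation, both as identities with $\delta$-functions.

Several of our ingredients are known. On the half-line, the Jacobi transform is a
composition of the Kontorovich--Lebedev transform and a Mellin convolution
(Wimp \cite{Wimp}, Yakubovich \cite{Yak}), and also of the Fourier and Abel transforms
(Koornwinder \cite{Koo}). Our factorization is modeled on these. The computation of
the Mellin transform of ${}_2F_1^\C$ is Neretin's \cite{Ner}. The Zhukovsky
substitution appears in \cite{MN}, where it describes the leading term of the
asymptotics. The points that appear to be new are the use of the Dirichlet integral
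in Lemma \ref{l:B}, the pairing of two factorizations in \eqref{eq:two}, and the
integer cases of Theorem \ref{th:criterion}.

\punct{The structure of the proofs.}
In Section \ref{s:prelim} we introduce an operator $B$ that does not depend on $a$,
$b$. Its Plancherel formula expresses the invariance of the Dirichlet integral under
the map $p\mapsto p+p^{-1}-2$. In Section \ref{s:kernel} we write $J_{a,b}$, up to
weights, as a composition of the Mellin transform, a multiplier $m_{a,b}$, and $B$.
Euler's transformation gives a second such expression, with the multiplier $m_{b,a}$.
In Section \ref{s:unitary} we use one expression for each factor of an inner product,
and the multipliers cancel. This proves Theorem \ref{th:main}. Sections
\ref{s:domain} and \ref{s:criterion} contain the proofs of the other two theorems.

\section{Preliminaries. The gamma function, the Mellin transform, the Dirichlet
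integral}\label{s:prelim}

\punct{The gamma function.}
The reflection formula for $\Gamma$ gives
\begin{gather*}
\GC(x|x')=\GC(x'|x),\qquad \GC(\bfx)\GC(1-\bfx)=(-1)^{x-x'},\\
\ov{\GC(x|x')}=(-1)^{x-x'}\GC(\ov x|\ov x').
\end{gather*}
The poles of $\GC$ are simple and lie at $x,x'\in\{0,-1,\dots\}$. Its zeros lie at
$x,x'\in\{1,2,\dots\}$. By Stirling's formula,
$|\GC(\bfx+\xI)|\asymp|\xi|^{2[\bfx]-1}$ as $\xI\to\infty$ in $\Lambda$, locally
uniformly in $\bfx$. For $\xI\in\Lambda$ and real $a$ we have
\begin{equation}
\ov{\GC(a+\xI)}=(-1)^{\xI}\,\GC(a-\xI),\qquad |\xi\,\GC(2\xI)|=\tfrac12 .
\label{eq:conj}
\end{equation}
The only integral we need is the beta integral \cite{GGR}:
\begin{equation}
\int_\C t^{\bfx-1}(1-t)^{\bfy-1}\,d^2t=\pi\,\frac{\GC(\bfx)\GC(\bfy)}{\GC(\bfx+\bfy)},
\qquad [\bfx]>0,\ \ [\bfy]>0,\ \ [\bfx+\bfy]<1 .
\label{eq:beta}
\end{equation}
It converges absolutely. Put
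$$
\omega_\bfx(\lambda)=\frac{\GC(\bfx+\lambdA)}{\GC(1-\bfx+\lambdA)}
=(-1)^{\bfx+\lambdA}\,\GC(\bfx+\lambdA)\,\GC(\bfx-\lambdA).
$$
This function is even in $\lambdA$, and $\omega_{1-\bfx}=\omega_\bfx^{-1}$. For real
$a$, $b$,
$$
\omega_a=|\GC(a+\lambdA)|^2,\qquad
\kappa_{a,b}=\tfrac1{2\pi^2}|\lambda|^2\omega_a\omega_b .
$$

\punct{The Mellin transform.}
Let $\C^\times=\C\setminus\{0\}$ and $d^\times z=|z|^{-2}d^2z$. The formulas
$$
\wh\phi(\xI)=\frac1{2\pi}\int_\C\phi(z)z^{\xI}\dm z,\qquad
\phi(z)=\frac1{2\pi}\int_\Lambda\wh\phi(\xI)z^{-\xI}\,\wt d\xi
$$
define the Fourier transform on the cylinder $\C^\times$. It is a unitary operator
$L^2(\C^\times,d^\times z)\to L^2(\Lambda)$.

We call a function on $\Lambda_\C$ {\it admissible} if, for some $\epsilon>0$, it is
holomorphic near the strip $0\le[\xI]\le\epsilon$ and decreases in this strip faster
than any power of $|\xi|$. The Mellin transforms of functions in $\cD(\C^\times)$ are
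admissible. If $\wh\phi$ is admissible, then the contour $\Lambda$ in the inversion
formula can be moved to $\Lambda+\epsilon$.

\punct{The operator $B$.}
For admissible $u$ and $\lambdA\in\Lambda$ put
$$
Bu(\lambda)=\int_{\Lambda+\epsilon}\omega_\xI(\lambda)\,u(\xI)\,\wt d\xi .
$$
Here $0<\epsilon<1/4$ is small. By Cauchy's theorem its choice is immaterial.

\begin{lemma}\label{l:B}
{\rm a)} The function $Bu$ is even and bounded, and
$$
\int_\Lambda|\lambda|^2\,Bu_1\,\ov{Bu_2}\,\wt d\lambda
=8\pi^2\int_\Lambda u_1\ov{u_2}\,\wt d\xi .
$$

{\rm b)} Let $\rho$ be an even weight on $\Lambda$ with $0<\rho\le C(1+|\lambda|^2)$
almost everywhere. The functions $Bu$, where $u=\wh h(\xI)/\GC(2\xI)$ and
$h\in\cD(\C^\times)$, are dense in $L^2_\even(\Lambda,\rho)$.
\end{lemma}

{\sc Proof.} a) Let $w(p)=(1-p)^2/p$. By \eqref{eq:beta}, for $0<[\xI]<1/2$,
$$
\int_\C w(p)^{-\xI}p^{\lambdA}\dm p=\int_\C p^{\xI+\lambdA-1}(1-p)^{-2\xI}\,d^2p
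=\frac{\pi\,\omega_\xI(\lambda)}{\GC(2\xI)} .
$$
Therefore, by Fubini's theorem,
\begin{equation}
Bu=4\pi\wh H,\quad\text{where}\quad H(p)=h(w(p)),\quad
h(w)=\frac1{2\pi}\int_{\Lambda+\epsilon}\GC(2\xI)u(\xI)w^{-\xI}\,\wt d\xi .
\label{eq:BH}
\end{equation}
The functions $h$ and $w\partial_wh$ are $O(|w|^{-2\epsilon})$. Hence $H$ and
$p\,\partial_pH=\frac{p+1}{p-1}\,w\partial_wh$ are integrable with respect to
$d^\times p$. In particular, $\wh H$ is bounded. Since $H=O(|p-1|^{-4\epsilon})$ near
$p=1$ and $H$ vanishes at $0$ and $\infty$, integration by parts produces no boundary
terms. Thus the Mellin transform of $p\,\partial_pH$ is $-\lambda\wh H$.

The function $\xi\,\GC(2\xI)$ has no pole at $0$, so in the integral for
$w\partial_wh$ we can move the contour to $\Lambda$. Thus the Mellin transform of
$w\partial_wh$ is $-\xi\,\GC(2\xI)u$. The map $p\mapsto w$ is holomorphic and
two-to-one, so
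\begin{multline*}
\int_\Lambda|\lambda\wh H|^2\,\wt d\lambda=\int_\C|\partial_pH|^2\,d^2p
=2\int_\C|\partial_wh|^2\,d^2w\\
=2\int_\Lambda|\xi\,\GC(2\xI)u|^2\,\wt d\xi=\frac12\int_\Lambda|u|^2\,\wt d\xi .
\end{multline*}
The last step uses \eqref{eq:conj}. Polarization completes the proof.

\smallskip

b) Every $H\in\cD(\C^\times\setminus\{\pm1\})$ with $H(1/p)=H(p)$ has the form
$h\circ w$ with $h\in\cD(\C^\times)$. By \eqref{eq:BH}, $4\pi\wh H=Bu$ for
$u=\wh h/\GC(2\xI)$. In dimension two a point has zero capacity, so
$\cD(\C^\times\setminus\{\pm1\})$ is dense in the Sobolev space $W^{1,2}$ of the
cylinder. The Mellin transform identifies $W^{1,2}$ with
$L^2(\Lambda,1+|\lambda|^2)$, which is continuously and densely embedded in
$L^2(\Lambda,\rho)$. It remains to take even parts.
\hfill$\square$

\section{The Mellin transform of the kernel}\label{s:kernel}

Here we express $J_{a,b}$ in terms of $B$.

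\punct{Analytic continuation and differential equations.}
The distribution $t^{\bfx-1}$ is meromorphic in $\bfx$, with poles only at
$x,x'\in\{0,-1,\dots\}$; see \cite{GSh}, Appendix B. Applied near $t=0$, $1$, $1/z$,
$\infty$, this gives the continuation of \eqref{eq:K}. For real $a$, $b$ and
$\lambdA\in\Lambda'$ the four exponents are not real. Therefore $\cK_{a,b}(z,\lambda)$
is a real-analytic function of $(a,b)\in\R^2$ with values in
$C^\infty(\dot\C\times\Lambda')$. Also,
\begin{equation}
\frD_{a,b}\,\cK_{\bfa,\bfb}=-\lambda^2\cK_{\bfa,\bfb},\qquad
\ov\frD_{a',b'}\,\cK_{\bfa,\bfb}=-\ov\lambda^{\,2}\cK_{\bfa,\bfb}.
\label{eq:ode}
\end{equation}
Indeed, by Euler's identity (\cite{HTF}, Subsect.~2.1.3) the operator
$\frD_{a,b}+\lambda^2$ sends $t^{a-\lambda-1}(1-t)^{b+\lambda-1}(1-zt)^{-a-\lambda}$ to
$$
-(a+\lambda)\,\partial_t\bigl(t^{a-\lambda}(1-t)^{b+\lambda}(1-zt)^{-a-\lambda-1}\bigr).
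$$
We multiply by the antiholomorphic factor and integrate in $t$. The result is zero
for those $\bfa,\bfb,\lambdA\in\Lambda_\C$ for which \eqref{eq:K} converges and
$[\bfa+\lambdA]<0$, hence always. The second equation is obtained in the same way.

\punct{The main formula.}
Put
$$
m_{\bfa,\bfb}(\xI)=\frac{\GC(\bfa-\xI)}{\GC(\bfb+\xI)} .
$$

\begin{lemma}\label{l:mellin}
Let $0<[\bfa]<1$ and $[\bfb]<1$. Suppose that either $[\bfb]>0$, or $\bfa=a$ and
$\bfb=b$ are real and $b>\max(-\frac12,a-1)$. Then for
$0<[\xI]<\min([\bfa],1-[\bfb])$
\begin{equation}
\omega_\bfa(\lambda)\int_\C z^{\bfa-\xI}\,\cK_{\bfa,\bfb}(z,\lambda)\dm z
=\pi\,\omega_\xI(\lambda)\,m_{\bfa,\bfb}(\xI),
\label{eq:mellin}
\end{equation}
and the integral converges absolutely.
\end{lemma}

{\sc Proof.} Let $[\bfb]>0$. We insert the numerator of \eqref{eq:K} and substitute
$z=x/t$. The double integral splits into two absolutely convergent beta integrals:
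\begin{multline*}
\int_\C x^{\bfa-\xI-1}(1-x)^{-\bfa-\lambdA}\,d^2x\cdot
\int_\C t^{\xI-\lambdA-1}(1-t)^{\bfb+\lambdA-1}\,d^2t\\
=\pi^2\,\frac{\GC(\bfa-\xI)\GC(1-\bfa-\lambdA)}{\GC(1-\xI-\lambdA)}\cdot
\frac{\GC(\xI-\lambdA)\GC(\bfb+\lambdA)}{\GC(\bfb+\xI)} .
\end{multline*}
Dividing by the denominator of \eqref{eq:K} we get \eqref{eq:mellin}.

To reach $b\le0$, regard $e_t(z)=(1-zt)^{-a-\lambdA}$ as a vector of
$X=L^1(\C,|z|^{2a-2[\xI]}d^\times z)$. Then \eqref{eq:K} is an $X$-valued integral.
For $t$ near $1$,
$$
\|e_t-e_1\|_X=O(|1-t|^\gamma)\qquad\text{for every }\gamma<\min(1,2-2a).
$$
To see this, estimate the two terms separately in the disk $|1-z|<4|1-t|$ and use the
mean value theorem outside it. Now write $e_t=(e_t-\chi(t)e_1)+\chi(t)e_1$, where
$\chi$ is a cutoff function equal to $1$ near $t=1$. The integral of the first term
converges in $X$ and is holomorphic in $b$ for $-\gamma/2<\Re b<1-[\xI]$. The second
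term gives $e_1$ times a meromorphic function of $b$ without real poles. The same
splitting gives the continuation for each fixed $z$. Thus $\cK_{a,b}$ continues
analytically as a vector of $X$, and \eqref{eq:mellin} persists.
\hfill$\square$

\begin{corollary}\label{cor:sym}
For real $a$, $b$ the kernel $\cK_{a,b}$ is real and even in $\lambda$, and
\begin{equation}
\cK_{b,a}=|1-z|^{2a-2b}\cK_{a,b},\qquad
\cK_{1-b,1-a}=\omega_a\omega_b\,|z|^{2a+2b-2}\cK_{a,b}.
\label{eq:sym}
\end{equation}
\end{corollary}

{\sc Proof.} By analyticity we can assume $0<a,b<1$. A function is determined by its
Mellin transform. So \eqref{eq:mellin} implies evenness and, since
$m_{1-b,1-a}=m_{a,b}$, the second identity. Complex conjugation of \eqref{eq:K}
replaces $\lambda$ by $-\lambda$, so the kernel is real. The substitution
$t\mapsto(1-t)/(1-zt)$ in \eqref{eq:K} gives
$\cK_{a,b}(z,\lambda)=|1-z|^{2b-2a}\cK_{b,a}(z,-\lambda)$.
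\hfill$\square$

\punct{Factorization.}

\begin{proposition}\label{pr:factor}
The function $m_{\bfa,\bfb}\wh\phi$ is admissible and
\begin{equation}
\omega_\bfa(\lambda)\int_\C\phi(z)\,z^{\bfa}\,\cK_{\bfa,\bfb}(z,\lambda)\dm z
=\tfrac12\,B\bigl[m_{\bfa,\bfb}\,\wh\phi\,\bigr](\lambda)
\label{eq:factor}
\end{equation}
in each of the following cases:

{\rm a)} $\bfa$, $\bfb$ are as in Lemma {\rm\ref{l:mellin}} and $\wh\phi$ is admissible;

{\rm b)} $\bfa=a\in(-\frac12,0]$, $\bfb=b\in(0,1)$, $\phi\in\cD(\dot\C)$, and
$\wh\phi(a|a)=0$.
\end{proposition}

{\sc Proof.} a) The function $m_{\bfa,\bfb}$ has polynomial growth and no poles for
$[\xI]<\min([\bfa],1-[\bfb])$. We express $\phi$ by the inversion formula on
$\Lambda+\epsilon$ and apply \eqref{eq:mellin} and Fubini's theorem.

b) Keep $\phi_0=|z|^{2a}\phi$ fixed and let $a$ vary. Then
$\wh\phi(\xI)=\wh\phi_0(\xI-a)$ vanishes at $\xI=a$, the only pole of $\GC(a-\xI)$
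with $[\xI]<a+\frac12$. So for a fixed small $\epsilon$ both sides of
\eqref{eq:factor} are real-analytic in $a\in(\epsilon-\frac12,1)$. By a) they agree
for $a>\epsilon$.
\hfill$\square$

\section{The operator $J_{a,b}$ is unitary}\label{s:unitary}

Here we prove Theorem \ref{th:main}.

\punct{Reduction.}
By \eqref{eq:sym}, the first map \eqref{eq:maps} turns $J_{a,b}$ into $J_{b,a}$. The
second turns it into $J_{1-b,1-a}$, up to multiplication by $\omega_a\omega_b$. This
multiplication is a unitary operator $L^2(\kappa_{a,b})\to L^2(\kappa_{1-b,1-a})$.
Hence we can assume $a\le b$ and $a+b\le1$; this region contains case b). Then
$$
-\tfrac12<a\le\tfrac12,\qquad 0<b<1,\qquad 0\le b-a<1 .
$$
We write $J$ for $J_{a,b}$ restricted to $\Lambda$, without the two extra points. Let
$\cD_0=\cD(\dot\C)$ if $a>0$. If $a\le0$, let $\cD_0$ consist of the
$f\in\cD(\dot\C)$ with $\int f\mu\,d^2z=0$.

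\punct{The Parseval identity.}
For $f\in\cD_0$ and $g\in\cD(\dot\C)$ put
$$
\phi=|z|^{2b}|1-z|^{2a-2b}f,\qquad \psi=|z|^{2a}g .
$$
By the definition of $J$ and by \eqref{eq:sym},
\begin{equation}
Jf=\int\phi\,|z|^{2a}\cK_{a,b}\dm z,\qquad Jg=\int\psi\,|z|^{2b}\cK_{b,a}\dm z .
\label{eq:int}
\end{equation}
Note that $2\pi\wh\phi(a|a)=\int f\mu\,d^2z$. Proposition \ref{pr:factor} applies to
both integrals and gives
\begin{equation}
\omega_a\,Jf=\tfrac12B\bigl[m_{a,b}\wh\phi\,\bigr],\qquad
\omega_b\,Jg=\tfrac12B\bigl[m_{b,a}\wh\psi\,\bigr].
\label{eq:two}
\end{equation}
By \eqref{eq:conj}, $m_{a,b}\,\ov{m_{b,a}}=1$ on $\Lambda$. So Lemma \ref{l:B}.a yields
\begin{equation}
\int_\Lambda Jf\,\ov{Jg}\;\frac{|\lambda|^2\omega_a\omega_b}{2\pi^2}\,\wt d\lambda
=\int_\Lambda\wh\phi\;\ov{\wh\psi}\;\wt d\xi
=\int_\C\phi\,\ov\psi\dm z=\la f,g\ra .
\label{eq:parseval}
\end{equation}

\punct{Extension to $L^2$.}
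Multiplication by $\omega_b$ identifies $L^2(\kappa_{a,b})$ with $L^2(\rho)$, where
$$
\rho=\frac{|\lambda|^2\omega_a}{2\pi^2\omega_b}\le C(1+|\lambda|^2).
$$
The bound holds because $a\le b$ and $\rho$ is locally bounded (for $a=0$ note that
$|\lambda|^2\omega_0=1$). By \eqref{eq:two} and Lemma \ref{l:B}.a,
$Jg\in L^2(\kappa_{a,b})$ for all $g\in\cD(\dot\C)$. There are three cases.

--- If $a>0$, then $J$ is an isometry by \eqref{eq:parseval}.

--- If $a=0$, then letting $a\to+0$ and applying Fatou's lemma we get
$\|Jg\|\le\|g\|$. Since $1\notin L^2(\mu)$, the space $\cD_0$ is dense. So $J$ is
again an isometry.

--- If $a<0$, then $1\in L^2(\mu)$. The space $\cD_0$ is dense in $1^\perp$ and has
codimension one in $\cD(\dot\C)$. So $J$ is bounded, and it is isometric on $1^\perp$.

\smallskip

The second formula \eqref{eq:int} remains valid for the extended operator whenever
$g\in L^2(\mu)$ is smooth on $\C^\times$ and $|\psi|\le C|z|^{-2\epsilon}$ on
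$\C^\times$ for some $\epsilon\in(0,b)$. Indeed, the integral converges absolutely by
Lemma \ref{l:mellin}, so we can approximate $g$ by cutoffs and use dominated
convergence.

For $a<0$ we take $g=1$ and $\epsilon=-a$. Then \eqref{eq:mellin} gives
$$
\omega_b\,J1=\pi\,\omega_{-a}\,m_{b,a}(-a)=0,
$$
because $\GC$ has a pole at $0$. Thus $J$ is a partial isometry with kernel $\C v$.

\punct{Surjectivity.}
Let $u=\wh h/\GC(2\xI)$ with $h\in\cD(\C^\times)$. Define $\psi$ by
$$
\wh\psi=\frac{2u}{m_{b,a}}=\frac{2\,\GC(a+\xI)\,\wh h(\xI)}{\GC(2\xI)\,\GC(b-\xI)} .
$$
This function is holomorphic and rapidly decreasing in some strip
$|[\xI]|\le\epsilon$; for $a=0$ the poles of $\GC(\xI)$ and $\GC(2\xI)$ at $0$ cancel.
Hence $\psi$ is smooth on $\C^\times$ and $|\psi|\le C\min(|z|,|z|^{-1})^{2\epsilon}$.
For $g=|z|^{-2a}\psi$ we have
$$
\|g\|^2=\int_\C|\psi|^2\,|1-1/z|^{2a-2b}\dm z<\infty,
$$
since $0\le b-a<1$. By the previous subsection and Proposition \ref{pr:factor}.a,
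$\omega_bJg=Bu$. By Lemma \ref{l:B}.b, the range of $J$ is dense in
$L^2_\even(\Lambda,\kappa_{a,b})$. It is closed, so $J$ is onto.

This proves a). For b) it remains to observe that, by \eqref{eq:beta},
$$
\|v\|^2=\frac{\pi\,\GC(1+a-b)}{\GC(a+b)\,\GC(2a+1)},
$$
so \eqref{eq:mass} equals $\frac12\|v\|^{-2}$. Statement c) follows from
\eqref{eq:ode} and $\frD v=\ov\frD v=-a^2v$ by integration by parts.
Theorem \ref{th:main} is proved.
\hfill$\square$

\section{Domains of self-adjointness}\label{s:domain}

Here we deduce Theorem \ref{th:domain}. The argument is essentially that of
\cite{MN}, Section 5; we include it for completeness. Put $c=a+b$.

\punct{Joint eigenfunctions.}\label{ss:local}
Let $y_1$, $y_2$ be a basis of multivalued holomorphic solutions of $\frD y=\zeta y$.
Every smooth solution of
\begin{equation}
\frD\Phi=\zeta\Phi,\qquad \ov\frD\Phi=\ov\zeta\Phi
\label{eq:system}
\end{equation}
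on $\dot\C$ can be written uniquely as
\begin{equation}
\Phi=\sum_{i,j}\tau_{ij}\,y_i\,\ov{y_j}.
\label{eq:tau}
\end{equation}
Indeed, the vector
$(\Phi,\partial_z\Phi,\partial_{\ov z}\Phi,\partial_z\partial_{\ov z}\Phi)$ satisfies
a linear ordinary differential equation along any path, so it is determined by its
value at one point. For the four products these values form the invertible matrix
$W\otimes\ov W$, where $W$ is the Wronski matrix. In particular, if $\Phi$, $y_1$,
$y_2$ depend smoothly on a parameter, then so do the $\tau_{ij}$.

Since $\Phi$ is single-valued, a circuit around $0$ gives the following restrictions.

--- If $c\notin\Z$, take the Frobenius solutions $y_1=1+\dots$ and
$y_2=z^{1-c}(1+\dots)$. The mixed products are multiplied by $e^{\pm2\pi ic}\ne1$, so
$\tau_{12}=\tau_{21}=0$.

--- If $c=1$, take $y_2=y_1\ln z+{}$(a holomorphic function). Then $\tau_{22}=0$ and
$\tau_{12}=\tau_{21}$.

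\begin{lemma}\label{l:packets}
Let $(a,b)\in\Pi$ and $F\in\cD_\even(\Lambda')$. Then
$J_{a,b}^*F=\int_\Lambda F\,\cK_{a,b}\,\kappa_{a,b}\,\wt d\lambda$ lies in $\cR_{a,b}$.
\end{lemma}

{\sc Proof.} By \eqref{eq:ode} and the above, $\cK_{a,b}$ has the form $1^\circ$, with
$f_1$, $f_2$ smooth in $\lambda$. The point $z=1$ is treated in the same way. At
$\infty$ take $y_\pm=z^{-a\pm\lambda}(1+O(1/z))$, which is possible since
$2\lambda\notin\Z$. A circuit multiplies $|y_\pm|^2$ by $e^{\mp2\pi s}\ne1$ and fixes
the mixed products. Hence
$$
\cK_{a,b}=|z|^{-2a}\bigl(z^{\lambdA}A_+(1/z,\lambda)+z^{-\lambdA}A_-(1/z,\lambda)\bigr)
$$
with smooth $A_\pm$. The operators $z\partial_z$ and $\ov z\partial_{\ov z}$ preserve
this form. Since $z^\lambdA=e^{ik\arg z}|z|^{is}$, repeated integration by parts in
$s$ gives $3^\circ$.
\hfill$\square$

\punct{Symmetry.}

\begin{lemma}\label{l:green}
Let $(a,b)\in\Pi$ and $f,g\in\cR_{a,b}$. Then $f$, $\frD f$, $\ov\frD f$ lie in
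$L^2(\C,\mu)$, and $\la\frD f,g\ra=\la f,\ov\frD g\ra$.
\end{lemma}

{\sc Proof.} Let $e=|z|^{2-2c}$, or $e=\ln|z|$ if $c=1$. Since
$z\partial_z^2e+c\,\partial_ze=0$, the functions $f$, $\frD f$, $\ov\frD f$ are
$O(1+|e|)$ near $0$. They are square integrable there because $0<c<2$. Next,
$$
\bigl(\frD f\cdot\ov g-f\cdot\frD\ov g\bigr)\mu=\partial_z\bigl(z(1-z)\mu V\bigr),
\qquad V=\ov g\,\partial_zf-f\,\partial_z\ov g .
$$
The terms with $e\,\partial_ze$ cancel in $V$, so $V=O(1+|\partial_ze|+e^2)$. Hence the
boundary term of Green's formula on the circle $|z|=r$ is
$O\bigl((r^{2c}+r+r^{4-2c})\ln^2r\bigr)$, which tends to $0$ with $r$. The map
$z\mapsto1-z$ reduces the point $1$ to this case. At $\infty$, both square
integrability and the vanishing of the boundary term follow from $3^\circ$.
\hfill$\square$

\punct{Proof of Theorem \ref{th:domain}.}
The first two maps \eqref{eq:maps} respect the spaces $\cR_{a,b}$, so we can assume
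$a\le b$ and $a+b\le1$. Let $N=J_{a,b}^{-1}(-\lambda^2)J_{a,b}$. By Theorem
\ref{th:main} this is a normal operator with the stated spectrum. The spectrum is
multiplicity free because $\lambda^2$ determines $\pm\lambda$.

The functions $J_{a,b}^*F$ of Lemma \ref{l:packets}, together with $v$ if $a<0$, span
a core for $\Re N$ and for $\Im N$. This core lies in $\cR_{a,b}$, and on it $\Re N$
and $\Im N$ coincide with $D_+$ and $D_-$ by \eqref{eq:ode}. By Lemma \ref{l:green},
the operators $D_\pm$ on $\cR_{a,b}$ are symmetric extensions of these essentially
self-adjoint restrictions. So their closures are $\Re N$ and $\Im N$.
\hfill$\square$

\section{Existence and nonexistence of commuting extensions}\label{s:criterion}

Here we prove Theorem \ref{th:criterion}. Commuting self-adjoint extensions of $D_\pm$
exist if and only if there is a normal operator $N$ such that $N=\frD$ and
$N^*=\ov\frD$ on $\cD(\dot\C)$. Put $\alpha=a+b-1$ and $\beta=a-b$. The maps
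\eqref{eq:maps} allow us to transpose $\alpha$, $\beta$ and to change their signs.

\punct{Existence.}
The case $|\alpha|<1$, $|\beta|<1$ is Theorem \ref{th:main}. So let $\beta\in\Z$.
Define
$$
\begin{array}{llll}
G=(1-\ov z)^\beta,&\bfa=a|b,&\bfb=b|a,&\text{if }|\alpha|<1;\\[3pt]
G=\ov z^{\,\alpha}(1-\ov z)^\beta,&\bfa=a|1-a,&\bfb=b|1-b,&\text{if }\alpha\in\Z .
\end{array}
$$
In both cases $G$ is single-valued, $\bfa,\bfb\in\Lambda_\C$, and
$0<[\bfa]=[\bfb]<1$. Multiplication by $G$ commutes with $\frD_{a,b}$, and
$G\,\ov\frD_{a,b}=\ov\frD_{a',b'}G$ by \eqref{eq:gauge}. The map
$$
f\mapsto\phi=z^{\bfb}(1-z)^{\bfa-\bfb}Gf
$$
is a unitary operator $L^2(\C,\mu_{a,b})\to L^2(\C^\times,d^\times z)$. For
$f\in\cD(\dot\C)$ let $Tf$ be the left-hand side of \eqref{eq:factor}, that is,
$$
Tf=\omega_\bfa\int_\C\cK_{\bfa,\bfb}\cdot Gf\cdot
z^{\bfa+\bfb-1}(1-z)^{\bfa-\bfb}\,d^2z .
$$
By \eqref{eq:ode} and integration by parts, $T\frD f=-\lambda^2Tf$ and
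$T\ov\frD f=-\ov\lambda^{\,2}Tf$.

Now $|m_{\bfa,\bfb}|=1$ on $\Lambda$. In the first case this holds because
$\ov{\GC(\bfa-\xI)}=\pm\GC(\bfb+\xI)$. In the second case it holds because
$|\GC(\bfx)|=1$ for $[\bfx]=\frac12$. By \eqref{eq:factor} and Lemma \ref{l:B}, the
operator $T/(\sqrt2\pi)$ extends to a unitary operator onto
$L^2_\even(\Lambda,|\lambda|^2)$. So $N=T^{-1}(-\lambda^2)T$ is the required extension.

\smallskip

{\sc Remark.} These cases are lost in Subsect.~4.3 of \cite{MN}. For an integer
$a+b=n\ge2$, a solution with leading term $z^{1-n}+\ov z^{\,1-n}$ is discarded there
as not square integrable. In fact it is square integrable near $0$ with the weight
$|z|^{2n-2}$.
\hfill$\boxtimes$

\punct{Nonexistence.}
By symmetry we can assume that $c=a+b>2$ and $c\notin\Z$. Suppose that $N$ exists.
Take a nonzero vector $f$ whose spectral measure $\sigma$ has compact support. The map
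$\eta\mapsto f_\eta=\eta(N)f$ is an isometry $L^2(\sigma)\to L^2(\C,\mu)$. In the
sense of distributions, $\frD f_\eta=f_{\zeta\eta}$ and
$\ov\frD f_\eta=f_{\ov\zeta\eta}$.

Since $\frD$ is elliptic, $f_\eta$ is smooth. By the closed graph theorem the map
$\eta\mapsto f_\eta$ is continuous into $C^\infty(\dot\C)$. Thus
$$
f_\eta(z)=\int\eta(\zeta)\,\Phi(z,\zeta)\,d\sigma(\zeta),
$$
where $\Phi$ is a smooth $L^2(\sigma)$-valued function of $z$ satisfying
\eqref{eq:system}. The argument of Subsect.~\ref{ss:local} applies to such functions,
since the Frobenius solutions at $0$ are entire in $\zeta$. It gives
$$
\Phi=\tau_{11}(\zeta)|y_1|^2+\tau_{22}(\zeta)|y_2|^2,\qquad \tau_{jj}\in L^2(\sigma).
$$
Hence $f_\eta=|z|^{2-2c}\bigl(\int\eta\,\tau_{22}\,d\sigma+o(1)\bigr)$ as $z\to0$. For
$c>2$ the function $|z|^{2-2c}$ is not in $L^2(\mu)$ near $0$. So
$\int\eta\,\tau_{22}\,d\sigma=0$ for all $\eta$, and $\tau_{22}=0$.

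Let $S$ be a set with $\sigma(S)>0$. Choose $\eta$ vanishing outside $S$, with
$|\eta|=1$ and $\eta\,\tau_{11}\ge0$ on $S$. Then
$f_\eta=\int_S|\tau_{11}|\,|y_1|^2\,d\sigma$ is nonnegative on all of $\dot\C$. It is
nonzero and $y_1(0)=1$, so it is strictly positive near $0$. Two such functions cannot
be orthogonal. Therefore there are no two disjoint sets of positive measure, and
$\sigma$ is concentrated at one point. This holds for every $f$ as above, so $N$ is a
scalar operator. But $\frD$ is not scalar, a contradiction.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ABDV} P. Antonenko, N. Belousov, S. Derkachov, P. Valinevich,
{\it Reflection operator and hypergeometry II: $SL(2,\C)$ spin chain},
arXiv:2406.19864.

\bibitem{ADV} P. Antonenko, S. Derkachov, P. Valinevich,
{\it BC-type open $SL(2,\C)$ spin chain}, arXiv:2508.04972.

\bibitem{HTF} A. Erd\'elyi, W. Magnus, F. Oberhettinger, F. G. Tricomi,
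{\it Higher transcendental functions}, Vol.~1, McGraw-Hill, 1953.

\bibitem{GGR} I. M. Gelfand, M. I. Graev, V. S. Retakh,
{\it Hypergeometric functions over an arbitrary field},
Russian Math. Surveys 59 (2004), 831--905.

\bibitem{GSh} I. M. Gelfand, G. E. Shilov,
{\it Generalized functions}, Vol.~1, Academic Press, 1964.

\bibitem{Koo} T. H. Koornwinder,
{\it A new proof of a Paley--Wiener type theorem for the Jacobi transform},
Ark. Mat. 13 (1975), 145--159.

\bibitem{MN} V. F. Molchanov, Yu. A. Neretin,
{\it A pair of commuting hypergeometric operators on the complex plane and
bispectrality}, J. Spectr. Theory 11 (2021), 509--586; arXiv:1812.06766.
Our references and comparisons are to the arXiv text.

\bibitem{Ner} Yu. A. Neretin,
{\it An analog of the Dougall formula and of the de Branges--Wilson integral},
arXiv:1812.07341.

\bibitem{Wimp} J. Wimp, {\it A class of integral transforms},
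Proc. Edinburgh Math. Soc. (2) 14 (1964), 33--40.

\bibitem{Yak} S. B. Yakubovich, {\it Index transforms}, World Scientific, 1996.

\end{thebibliography}

\end{document}
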